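# Gate Set Tomography without Fiducials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gate set tomography (GST) needs no calibrated operations, but its guarantees assume informationally complete fiducial circuits. These may not exist for a processor with leakage levels or a hidden coherent environment. This paper removes the assumption and determines what that costs. Suppose the gates lie within $\Delta$ of known unitary targets, while preparation and measurement are arbitrary and unknown. We show that maximum likelihood estimation on a fixed ensemble of random circuits predicts *every* circuit of depth at most $L$ to error $\epsilon$, using $\tilde O((L+\Delta L^2)/\epsilon^2)$ gate applications. The number of shots is logarithmic in $L$. Prefactors are polynomial in the dimension and the number of gates, and involve no condition number. With no target at all, uniformly random circuits cost $\tilde O(L^2/\epsilon^2)$, and a less economical variant runs in polynomial time. A matching lower bound holds for all adaptive protocols. So Heisenberg scaling survives up to $L\approx1/\Delta$ and cannot be guaranteed beyond it. The guarantees need decoherence to be weak over the depth of the experiment. We prove that above a corresponding threshold the cost becomes exponential in the dimension.

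## 1 Introduction

A model of a quantum processor is useful to the extent that it predicts circuits that have not been run. Self-consistent tomography [2] builds such a model without trusting any of the processor's operations. Its most developed form is gate set tomography, as presented by Nielsen *et al.* [1]. Linear GST (LGST) recovers a gate set up to gauge from short circuits. Long-sequence GST repeats short "germ" circuits to depth $L$ and reaches gate errors of order $1/L$, which is Heisenberg scaling.

Both protocols start from *informationally complete fiducials*: known circuits whose output states and measurement effects span the whole state space with good conditioning. Fiducials are chosen using a target model. If the gates couple weakly to a leakage level or a defect, the target offers no circuit that explores it. Yet some deep circuit may drive that coupling resonantly and fail completely. This paper asks what can be guaranteed in that situation.

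### 1.1 Gate set tomography and its fiducials

The $1/L$ law of [1] is supported by a first-order analysis and by simulations. Later work has shrunk the fiducial-based experiment design [3, 4] and developed first-order methods for larger processors [5, 6]. Compressive GST [7] fits low-rank models to random circuits and performs well numerically. Scalable learning with unknown preparation and measurement is possible when single-qubit gates are trusted [8].

The closest rigorous results are those of Huang, Flammia and Preskill [9]. With $k$ gates and no assumptions, predicting all depth-$L$ circuits takes $\Omega(k^L/\epsilon^2)$ shots (their Theorem 3). If spanning sets of states and effects have already been found, $\tilde O(kL^2/\epsilon^2)$ shots suffice (their Theorem 4). We know of no earlier polynomial guarantee for GST that dispenses with such sets.

Our approach has a classical precedent. Rivest and Schapire [10] showed that random walks help to learn permutation automata, because reversible dynamics cannot hide states behind a combination lock. Our lower bounds are related to the mazes of [9], to sensing at an unknown frequency [11], and to limits on Hamiltonian learning without control [12].

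### 1.2 Section guide and summary for experts

Section 2 defines the task. Section 3 shows that uniformly random circuits can replace fiducials for any nearly volume-preserving gate set. It then gives a polynomial-time version of LGST (Theorem 1).

Section 4 contains the main result (Theorem 2). A target accurate to $\Delta$ shortens the random circuits from depth about $L^2$ to about $L+\Delta L^2$. Maximum likelihood then needs only $O(\log L)$ shots.

Section 5 shows that the resulting cost is optimal in $L$, $\Delta$ and $\epsilon$ up to logarithms (Theorem 3). It also shows that a limit on decoherence is necessary (Theorem 4). Three technical proofs are in the appendices.

## 2 Background

### 2.1 Mathematical preliminaries

Let $d$ be the dimension of everything the gates act on. It includes leakage levels and any environment, provided that each shot starts from the same joint state. States and effects are vectors in the real $d^2$-dimensional Hilbert–Schmidt space. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm.

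A gate set $\mathcal G$ consists of a state $\rho$, transfer matrices $G_1,\dots,G_k$ of quantum channels, and a measurement $E_1,\dots,E_m$. A circuit is a word $w=(s_1,\dots,s_\ell)$ of depth $|w|=\ell$, and

$$p_{\mathcal G}(y|w)=E_y^T\tau(w)\rho,\qquad \tau(w)=G_{s_\ell}\cdots G_{s_1}.$$

For any other family of matrices, $M_w$ denotes the same ordered product. The part of $w$ after position $i$ is written $w_{>i}$. Channels map states to states, their adjoints map effects to effects, and they contract the trace norm. Hence

$$|\tau(w)\rho|\le1,\qquad|\tau(w)^TE_y|\le\sqrt d,\qquad\|\tau(w)\|\le\sqrt d.\tag1$$

A *target* is a list $T_1,\dots,T_k$ of transfer matrices of unitary gates, which are orthogonal matrices. Let $\mathcal C(\Delta,\gamma)$ be the compact class of gate sets with

$$\|G_s-T_s\|\le\Delta,\qquad|\det G_s|\ge e^{-\gamma}\qquad\text{for all }s.$$

Nothing is assumed about $\rho$ or the $E_y$. The class $\mathcal C(\infty,\gamma)$ has no target. The quantity $-\log|\det G_s|$ is gauge invariant and equals the sum of the gate's decay rates. It is zero for a unitary gate, and about $d^2\eta$ under depolarization of strength $\eta$.

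### 2.2 The role of informational completeness

Without informational completeness the gates need not be identifiable, even up to gauge. Circuit probabilities still are. We say that a protocol *predicts depth $L$ to error $\epsilon$* if its prediction is within total variation distance $\epsilon$ of $p_{\mathcal G}(\cdot|w)$ for all $|w|\le L$ simultaneously.

This task captures the scaling laws of [1]. An amplifiable rotation angle must be known to about $\epsilon/L$ to predict depth $L$ to error $\epsilon$. So the long-sequence accuracy $1/(L\sqrt N)$, from $N$ shots of depth $L$, corresponds to $L/\epsilon^2$ gate applications. The standard quantum limit corresponds to $L^2/\epsilon^2$.

## 3 Linear GST without fiducials

### 3.1 Random circuits as fiducials

Fiducials do not have to span the state space. They only have to span, with bounded coefficients, the states that circuits of depth $L$ can reach. We show that random circuits do this.

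A *random word of mean length $t$* has length $\ell\ge0$ with probability $t^\ell/(t+1)^{\ell+1}$, and independent uniform letters. For a positive definite matrix $\Sigma$, define the *stretch*

$$\sigma_\Sigma(M)=\log\|\Sigma^{-1/2}M\Sigma^{1/2}\|.$$

It is subadditive under products, and $M\Sigma M^T\preceq e^{2\sigma_\Sigma(M)}\Sigma$.

**Lemma 1.** Let $M_1,\dots,M_r$ be real $n\times n$ matrices with uniformly bounded products and $|\det M_i|\ge e^{-g}$, where $g\ge0$. Let $u$ be a random word of mean length $t$, let $\Sigma_0\succ0$, and put $\Sigma=\mathbb E\,M_u\Sigma_0M_u^T$. Then

$$\Sigma_0\preceq(n+2gt)\,\Sigma,\qquad\sigma_\Sigma(M_i)\le\sqrt{r\left(\tfrac n{2t}+g\right)}.$$

*Proof.* The length distribution is memoryless, so

$$(t+1)\Sigma=\Sigma_0+\frac tr\sum_iM_i\Sigma M_i^T.$$

Put $X_i=\Sigma^{-1/2}M_i\Sigma M_i^T\Sigma^{-1/2}$ and $K=\operatorname{Tr}\Sigma^{-1}\Sigma_0$. Multiplying by $\Sigma^{-1}$ and taking the trace gives $\frac1r\sum_i\operatorname{Tr}(X_i-I)=(n-K)/t$. Also $\operatorname{Tr}\log X_i=2\log|\det M_i|\ge-2g$. Therefore

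$$\frac1r\sum_i\operatorname{Tr}(X_i-I-\log X_i)\le\frac{n-K}t+2g.\tag2$$

Each eigenvalue $\lambda$ of $X_i$ contributes $\lambda-1-\log\lambda\ge0$ to the left side. So $K\le n+2gt$, and $\Sigma_0\preceq K\Sigma$ gives the first claim.

The top eigenvalue of $X_i$ is $e^{2\sigma}$ with $\sigma=\sigma_\Sigma(M_i)$. If $\sigma\ge0$, it contributes at least $2\sigma^2$. Then (2) gives $2\sigma^2\le r(n/t+2g)$. ∎

Using determinants to find a nearly invariant quadratic form is an idea familiar from work on harmonic functions [13, 14]. The geometric length distribution makes it work here at a prescribed scale, however ill-conditioned $\Sigma$ is.

Now take $r=k$ and $t=knL^2$, and suppose that $2gt\le n$. Lemma 1 gives $\Sigma_0\preceq2n\Sigma$ and $\sigma_\Sigma(M_s)\le1/L$. Hence $M_w\Sigma_0M_w^T\preceq2e^2n\Sigma$ for all $|w|\le L$. Setting $\Sigma_0=xx^T+\lambda I$ and letting $\lambda\to0$, we obtain for every vector $x$

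$$M_wxx^TM_w^T\preceq15n\;\mathbb E\,M_uxx^TM_u^T\qquad(|w|\le L).\tag3$$

### 3.2 The algorithm

**Theorem 1.** Let $\gamma\le1/(4kL^2)$. There is a nonadaptive protocol that predicts depth $L$ to error $\epsilon$, with probability $1-\alpha$, for every device in $\mathcal C(\infty,\gamma)$. Its expected number of gate applications and its running time per prediction are polynomial in $d,k,m,L,1/\epsilon$ and $\log(1/\alpha)$.

We treat each effect $E=E_y$ separately. Put $R^2=30d^2$, and let $\xi$ be an accuracy to be fixed below.

**Data.** Draw random words $u_1,\dots,u_J,v_1,\dots,v_J$ of mean length $2kd^2L^2$. Let $B$ have columns $\tau(u_j)\rho/\sqrt J$, and let $A$ have rows $E^T\tau(v_i)/\sqrt J$. As in LGST, these matrices are unknown, but the entries of

$$\Gamma=AB,\qquad\Gamma_s=AG_sB,\qquad\Gamma_{\rm in}=A\rho,\qquad\Gamma_{\rm out}=E^TB$$

are rescaled circuit probabilities. Estimate each probability to within $\xi$. The estimates $\hat\Gamma,\hat\Gamma_s,\hat\Gamma_{\rm in},\hat\Gamma_{\rm out}$ then have error at most $\xi$ in norm.

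**Prediction.** Inverting $\hat\Gamma$ could be unstable. We instead solve a convex problem for each circuit, a device borrowed from the learning of low-rank sequence models [15, 16]. Given $w=(s_1,\dots,s_\ell)$, find vectors $c_0,\dots,c_\ell$ with

$$|c_i|\le R,\qquad|\hat\Gamma c_0-\hat\Gamma_{\rm in}|\le4dR\xi,\qquad|\hat\Gamma c_i-\hat\Gamma_{s_i}c_{i-1}|\le4dR\xi,\tag4$$

and output $\hat\Gamma_{\rm out}c_\ell$.

*Proof of Theorem 1.* Apply (3) to $G_s\oplus G_s$ and to its transpose, with $n=2d^2$ and $g=2\gamma$. The distribution of random words is invariant under reversal.

By (1) and Hoeffding's inequality, a polynomial $J$ puts $BB^T$ and $A^TA$ within $\xi^2$ of their means with high probability. So every state $x=\tau(v)\rho$ and effect $f=\tau(v)^TE$ with $|v|\le L$ satisfies

$$xx^T\preceq R^2(BB^T+\xi^2I),\qquad ff^T\preceq R^2(A^TA+\xi^2I).\tag5$$

First we show that (4) is feasible. By (5), the state after $i$ gates equals $Bc_i+e_i$ with $|c_i|\le R$ and $|e_i|\le R\xi$. Then

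$$\Gamma c_i-\Gamma_{s_i}c_{i-1}=A(G_{s_i}e_{i-1}-e_i)$$

has norm at most $2dR\xi$, and estimation adds at most $2R\xi$. The constraint on $c_0$ follows in the same way from $\Gamma c_0-\Gamma_{\rm in}=-Ae_0$.

A solution of (4) with all bounds doubled can therefore be found in polynomial time. For any such solution, put $z_0=\rho-Bc_0$ and $z_i=G_{s_i}Bc_{i-1}-Bc_i$. Then $|Az_i|=O(dR\xi)$ and $|z_i|=O(dR)$. Telescoping and using (5),

$$|p_{\mathcal G}(y|w)-\Gamma_{\rm out}c_\ell|=\Big|\sum_{i=0}^\ell E^T\tau(w_{>i})z_i\Big|\le R\sum_{i=0}^\ell\big(|Az_i|+\xi|z_i|\big)=O(dR^2L\xi).$$

Replacing $\Gamma_{\rm out}$ by its estimate adds $O(R\xi)$. Take $\xi$ to be a small multiple of $\epsilon/(mdR^2L)$, and apply a union bound over all estimates and outcomes. ∎

## 4 Long-sequence GST without fiducials

The linear algorithm is efficient but wasteful, and it makes no use of a target. The main result corrects both defects, at the price of a harder optimization.

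**Theorem 2.** Fix a target, $\Delta\in[0,1]$ and $L\ge1$. There is a distribution $\mathcal D$ over circuits, depending only on these data, whose mean depth is at most

$$\Lambda=\mathrm{poly}(d,k)\,\log(2L)\,(L+\Delta L^2)$$

and which has the following property. Suppose the device lies in $\mathcal C(\Delta,\gamma)$ with $\gamma\Lambda\le d^2/2$. Draw $N$ circuits from $\mathcal D$, run each once, and let $\hat{\mathcal G}$ maximize the likelihood over $\mathcal C(\Delta,\gamma)$. Then $\hat{\mathcal G}$ predicts depth $L$ to error $\epsilon$ with probability $1-\alpha$, for

$$N=O\!\left(\frac{d^4(kd^2+m)}{\epsilon^2}\log\frac{dkmL}{\epsilon\alpha}\right).$$

The same holds for $\mathcal C(\infty,\gamma)$, with $\mathcal D$ the uniformly random words of mean length $\Lambda=2kd^2L^2$.

The expected number of gate applications is at most $N\Lambda$. For depolarizing noise, the condition on $\gamma$ reads roughly $\eta\Lambda\le1/2$. This parallels the advice in [1] not to run circuits much longer than the coherence time.

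### 4.1 Experiment design

A random walk needs about $L^2$ steps to cover a distance that a well-chosen circuit covers in $L$. For about $1/\Delta$ gates, however, the target tells us which circuits are well chosen. So we take a random walk whose steps are selected blocks of that depth. These blocks play the role of the base circuits in [1], but they need not be periodic.

**Lemma 2.** There is an absolute constant $C$ for which the following holds, with $a=Ck^2n^{12}$. Let $T_1,\dots,T_k$ be orthogonal $n\times n$ matrices, and let $b$ be a power of two. Then there is a set $S$ of $r\le kn^2(1+\log_2b)$ words of depth at most $b$, depending only on the $T_s$ and $b$, with this property. If $\Sigma\succ0$, $\delta,g\ge0$, and

$$\|M_s-T_s\|\le\Delta,\quad|\det M_s|\ge e^{-g},\quad\max_{u\in S}\sigma_\Sigma(M_u)\le\delta,\quad\max\{b\Delta,\ \delta+bg\}\le1/a,$$

then $\sigma_\Sigma(M_w)\le a(\delta+bg)$ for every $|w|\le b$.

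The proof is in Appendix A. The lemma holds for every target, and its conclusion is not a first-order approximation.

We apply it with $n=2d^2$, $g=2\gamma$ and the doubled target $T_s\oplus T_s$. If there is no target, or if $a\Delta>1$, let $\mathcal D$ be the random words of Section 3.1 and $\Lambda=knL^2$. When $a\Delta>1$, this $\Lambda$ is at most $kna\,\Delta L^2$.

Otherwise, let $b$ be the largest power of two not exceeding $\min\{L,1/(a\Delta)\}$, and put $\bar L=\lceil L/b\rceil$. Let $\mathcal D$ be the random words over the alphabet $S$ with mean length $t=4rn(a\bar L)^2$. The mean depth is at most

$$\Lambda=bt\le16rna^2L^2/b\le32rna^3(L+\Delta L^2).$$

We claim that (3) holds with $u\sim\mathcal D$ whenever $M_s=G_s\oplus G'_s$ comes from two gate sets in the class.

For uniformly random words, $\gamma\Lambda\le d^2/2$ is exactly the condition $2gt\le n$ of Section 3.1. For blocks it reads $2bgt\le n$. Apply Lemma 1 to the $r$ matrices $M_u$ with $u\in S$, whose determinants have modulus at least $e^{-bg}$. It gives

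$$\Sigma_0\preceq2n\Sigma,\qquad\sigma_\Sigma(M_u)\le\delta:=\sqrt{rn/t}=\frac1{2a\bar L}.$$

Also $bg\le n/(2t)\le1/(2a\bar L)$. By Lemma 2, every word of depth at most $b$ has stretch at most $1/\bar L$. So every word of depth at most $L$ has stretch at most 1, and (3) follows as before.

### 4.2 Estimating the gate set

Let $\mathrm{TV}(w)$ be the total variation distance between the outcome distributions of $\mathcal G$ and $\mathcal G'$ on the circuit $w$. For a set $Y$ of outcomes, put $x=\rho\oplus\rho'$ and $f=\sum_{y\in Y}E_y\oplus(-E'_y)$. Then $f^TM_wx$ is the difference between the two probabilities of $Y$. Evaluate (3) on $f$, with $Y$ chosen to attain $\mathrm{TV}(w)$. This gives

$$\max_{|w|\le L}\mathrm{TV}(w)^2\le30d^2\;\mathbb E_{u\sim\mathcal D}\,\mathrm{TV}(u)^2.\tag6$$

So two gate sets that agree on average over $\mathcal D$ agree on every circuit of depth $L$. The constant does not depend on $L$.

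It remains to make the right side small. The class has at most $N_p=kd^4+(m+1)d^2$ real parameters. Appendix B shows that, with probability $1-\alpha$, the true gate set and its maximum likelihood estimate satisfy

$$\mathbb E_{u\sim\mathcal D}\,\mathrm{TV}(u)^2=O\!\left(\frac{N_p\log(dkm\Lambda N)+\log(1/\alpha)}N\right).\tag7$$

Since $\Lambda\le\mathrm{poly}(d,k,L)$, inequalities (6) and (7) prove Theorem 2. ∎

## 5 Limits of GST without fiducials

### 5.1 Hidden resonances

Both lower bounds use a ladder of levels $0,\dots,q$, started in $|0\rangle$. Let $\Pi_j$ project onto the levels $\ge j$. Let $R_j$ be the real rotation by $\theta$ in the plane of $|j-1\rangle$ and $|j\rangle$. The gates are

$$U_j=e^{i\varphi_j\Pi_j}R_j\quad(1\le j\le q),\qquad V=e^{-i\beta(\Pi_1+\dots+\Pi_q)},$$

where $0<\beta\le1$ and the phases $\varphi\in[0,\beta]^q$ are unknown. Someone who knows $\varphi$ can use $V$ to cancel these phases and climb the ladder quickly. Someone who does not can only diffuse.

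**Lemma 3.**

(a) For any circuit of depth $\ell$, the final population of level $q$, averaged over uniform $\varphi$, is at most $(2\pi\theta^2/\beta)^q\binom\ell q$.

(b) For any $\varphi$, $j$ and integer $h\ge1$, some circuit of depth at most $2h$ preserves the plane of $|j-1\rangle$ and $|j\rangle$ and acts there as follows. Up to a global phase and an operator-norm error $h\theta\beta$, it is the rotation by $h\theta$ followed by $\mathrm{diag}(1,e^{ix})$, for some $x\in[0,\beta)$.

The proof is in Appendix C. Below we also use that the transfer matrix of a unitary $U$ is within $2\|U-I\|$ of the identity.

### 5.2 The cost is optimal

**Theorem 3.** For every $\Delta\in[0,1]$, $L\ge2$ and $\epsilon\le1/16$, there is a target with $d=k=2$ for which the following holds. Any protocol, adaptive or not, that predicts depth $L$ to error $\epsilon$ with probability $2/3$ throughout $\mathcal C(\Delta,0)$ uses $\Omega((L+\Delta L^2)/\epsilon^2)$ gate applications in expectation on some device.

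*Proof.* We use a null device on which every circuit gives a fair coin, and alternatives on which some circuit of depth at most $L$ has bias above $2\epsilon$. A successful protocol distinguishes the null from each alternative with advantage $1/3$. By Pinsker's inequality, the relative entropy between the two transcripts is at least $2/9$.

By the chain rule, that relative entropy is the expected sum, under the null, of the relative entropies of the individual shots. A shot with bias $|x|\le1/4$ contributes $-\frac12\log(1-4x^2)\le\frac83x^2$. Let $N_{\rm gate}$ be the expected number of gate applications under the null.

*Case $\Delta L\ge6$.* Take identity targets, the ladder with $q=1$, and the effects $I/2\pm\sigma_x/4$. Put $\beta=\Delta/4$ and $h=\lfloor L/2\rfloor$. The null has $\theta=0$. The alternatives have $\theta=8\epsilon/h\le24\epsilon/L\le\Delta/4$. All these devices lie in $\mathcal C(\Delta,0)$.

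With $\Theta=h\theta=8\epsilon\le1/2$, Lemma 3(b) gives a circuit with bias at least

$$\tfrac14(\sin2\Theta\cos\beta-2\Theta\beta)\ge0.28\,\Theta>2\epsilon.$$

On any circuit, the squared bias is at most a quarter of the population of level 1. By Lemma 3(a), a shot of depth $\ell$ therefore contributes at most $2\pi\theta^2\ell/\beta$ on average over $\varphi$. Hence $2\pi\theta^2N_{\rm gate}/\beta\ge2/9$, so $N_{\rm gate}=\Omega(\Delta L^2/\epsilon^2)$.

*Case $\Delta L<6$.* Let both gates equal their target, a Bloch rotation by $\pi/(2L)$ about the $y$ axis. Use the effects $I/2\pm\sigma_z/4$. The null state is $I/2$, and the alternative is $(I+9\epsilon\sigma_x)/2$.

The bias at depth $\ell$ has magnitude $\frac94\epsilon|\sin(\pi\ell/2L)|$, which exceeds $2\epsilon$ at $\ell=L$. Since $\sin^2x\le|x|$, a shot contributes at most $22\epsilon^2\ell/L$. Hence $N_{\rm gate}=\Omega(L/\epsilon^2)$. ∎

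Nielsen *et al.* observed that unstructured random circuits give an error of only $1/\sqrt L$ at depth $L$. This is consistent with our use of depth $L^2$ to resolve $1/L$. Theorem 3 with $\Delta=1$ shows that, without fiducials or a target, no design has a better worst-case cost.

### 5.3 The decoherence threshold

**Theorem 4.** Take $k=d\ge2$ and identity targets. Let $\Delta\le1$, $\Delta L\ge51d$, $0<\eta\le1/(10L)$ and $e^{-\gamma}=(1-\eta)^{d^2-1}$. Any protocol that predicts depth $L$ to error $1/4$ with probability $2/3$ throughout $\mathcal C(\Delta,\gamma)$ uses, in expectation on some device, at least

$$\frac13\left(\frac{\eta\Delta L^2}{2000\,d^3}\right)^{d-1}\text{ shots.}$$

*Proof.* Use the ladder with $q=d-1$, $\beta=\Delta/(8q)$, $h=\lfloor L/2q\rfloor$ and $\theta=\pi/(2h)$. Then $\theta\le2\pi q/L\le\Delta/8$. Follow each gate by a reset to $|0\rangle$ with probability $\eta$, and measure whether the level is $q$.

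Each gate has determinant of modulus $(1-\eta)^{d^2-1}$. It lies within $\Delta/2+\eta(1+\sqrt d)\le\Delta$ of the identity. So these devices belong to the class. So does the null device with $\theta=0$, which never reports level $q$.

Concatenate the circuits of Lemma 3(b) for $j=1,\dots,q$. The depth is at most $L$, and the total error is at most $q\beta\pi/2<0.2$. So this circuit reports level $q$ with probability at least $0.8^2(1-\eta)^L>1/2$. A successful protocol must therefore distinguish every $\varphi$ from the null with advantage $1/3$.

In any circuit, the number $\ell$ of gates since the last reset is stochastically dominated by the law $\eta(1-\eta)^\ell$. Under that law, $\mathbb E\binom\ell q\le\eta^{-q}$. By Lemma 3(a), averaged over $\varphi$, any shot reports level $q$ with probability at most

$$p_*=\left(\frac{2\pi\theta^2}{\beta\eta}\right)^q\le\left(\frac{2000\,d^3}{\eta\Delta L^2}\right)^q.$$

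Until such a report occurs, the protocol behaves exactly as it does on the null. Its advantage is thus at most $p_*$ times its expected number of shots on the null. ∎

For $L\ge1/\Delta$, Theorem 2 applies when $\eta\Delta L^2\le1/(\mathrm{poly}(d,k)\log2L)$. Theorem 4 forces $2^{\Omega(d)}$ shots once $\eta\Delta L^2\ge4000d^3$. The threshold is therefore located up to those factors.

## 6 Summary

GST can be carried out, with a worst-case guarantee, on processors that have no informationally complete fiducials. The resulting protocol has four main features.

- **Fiducial-free.** It needs no germ condition, no Gram-matrix condition number, and no knowledge of the preparation or measurement.
- **Predictive.** One data set, of size logarithmic in $L$, yields a physical gate set that predicts all circuits up to depth $L$.
- **Optimal.** For fixed $d$, $k$ and $m$, its cost $(L+\Delta L^2)/\epsilon^2$ cannot be improved by more than logarithms in the worst case over targets. Heisenberg scaling beyond $L\approx1/\Delta$ requires some further assumption, such as informational completeness.
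- **Limited by decoherence only where necessary.** Up to polynomial and logarithmic factors, no protocol tolerates more decoherence at polynomial cost.

The results are analytic and have not been tested numerically. They concern predictions, since gate matrices may be unidentifiable. The polynomial in the target-assisted design has a large degree, and the set $S$ is constructed by exhaustive search. Theorem 1 is computationally efficient and Theorem 2 is optimal in cost, but we do not have one algorithm that is both. The optimal dependence on $d$ and $k$ is also open.

## Appendix A: Selecting the blocks

We prove Lemma 2. All implied constants are absolute.

**The set $S$.** For a tuple $Z=(Z_1,\dots,Z_k)$ of symmetric matrices and a word $w=(s_1,s_2,\dots)$, define

$$\mathcal J_w(Z)=\sum_iT_{w_{>i}}Z_{s_i}T_{w_{>i}}^T.$$

This is the analogue of the germ Jacobian of [1].

Fix $\ell\in\{2,4,\dots,b\}$. The entries of $\mathcal J_w(Z)$ with $|w|\le\ell$ are finitely many linear functionals on a space of dimension at most $kn^2$. Choose among them a basis of their span with maximal volume, known as a barycentric spanner [17]. By Cramer's rule, every functional is a combination of these with coefficients in $[-1,1]$. If $S_\ell$ is the set of words used in the basis, then

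$$\max_{|w|\le\ell}\|\mathcal J_w(Z)\|\le kn^3\max_{u\in S_\ell}\|\mathcal J_u(Z)\|.\tag{A1}$$

Let $S$ consist of the single gates together with all the $S_\ell$.

**The induction.** Put $\mu_\ell=\ell g+\max_{|w|\le\ell}\sigma_\Sigma(M_w)$. The empty word shows that the maximum is nonnegative. Also $\mu_1\le\delta+g$ and $\mu_{2\ell}\le2\mu_\ell$. We will find absolute constants $c>0$ and $C_1\ge1$ such that

$$kn^8(\mu_\ell+\ell\Delta)\le c\quad\Longrightarrow\quad\mu_\ell\le C_1kn^4(\delta+\ell g).\tag{A2}$$

For $C$ large, the conclusion at $\ell$ implies the hypothesis at $2\ell\le b$. So (A2) proves the lemma. Fix $\ell$, assume the hypothesis, and write $\mu=\mu_\ell$.

**Step 1: spreading the stretch evenly.** Write $|x|_\Sigma=|\Sigma^{-1/2}x|$, with unit ball $\mathcal B$. Following the construction of extremal norms [18], let

$$\mathcal K=\{x:\ |M_wx|_\Sigma\le e^{|w|\mu/\ell}\text{ for all words }w\}.$$

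Splitting a word into pieces of depth $\ell$ gives $\sigma_\Sigma(M_w)\le\mu+|w|\mu/\ell$. Hence $e^{-\mu}\mathcal B\subseteq\mathcal K\subseteq\mathcal B$. By definition, $M_s\mathcal K\subseteq e^{\mu/\ell}\mathcal K$.

Let $Q$ be $\int_{\mathcal K}xx^Tdx$, normalized so that the same integral over $\mathcal B$ gives $\Sigma$. The inclusions, a change of variables, and $g\le\mu/\ell$ yield

$$e^{-(n+2)\mu}\Sigma\preceq Q\preceq\Sigma,\qquad M_sQM_s^T\preceq e^{(n+3)\mu/\ell}Q.$$

Put $\tilde M_s=Q^{-1/2}M_sQ^{1/2}$. Its squared singular values are at most $e^{(n+3)\mu/\ell}$, and their product is at least $e^{-2\mu/\ell}$. So all of them equal $1+O(n^2\mu/\ell)$.

**Step 2: the new gauge is close to the target.** Work in an orthonormal eigenbasis of $Q$. Write $M=M_s$, and let $M^{-T}$ be its inverse transpose. For each entry there is a $\lambda>0$ with $\tilde M_{ij}=\lambda M_{ij}$ and $(\tilde M^{-T})_{ij}=(M^{-T})_{ij}/\lambda$. Direct substitution gives

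$$(\tilde M-M)_{ij}=\frac{\lambda(\tilde M-\tilde M^{-T})_{ij}-(M-M^{-T})_{ij}}{\lambda+1}.$$

So in Frobenius norm, however ill-conditioned $Q$ is,

$$\|\tilde M-M\|_F\le\|\tilde M-\tilde M^{-T}\|_F+\|M-M^{-T}\|_F=O\big(\sqrt n\,(n^2\mu/\ell+\Delta)\big).$$

Put $\kappa=n^3(\mu+\ell\Delta)\le c$. Then $\|\tilde M_s-T_s\|=O(\kappa/\ell)$, and therefore $\|\tilde M_w-T_w\|=O(\kappa)$ for all $|w|\le\ell$.

**Step 3: linearization.** Put $W=Q^{-1/2}\Sigma Q^{-1/2}-I$ and $Z_s=\tilde M_s\tilde M_s^T-I$. By Step 1, $\|W\|=O(n\mu)$ and $\|Z_s\|=O(n^2\mu/\ell)$. Telescoping gives the exact identity

$$F_w:=Q^{-1/2}(M_w\Sigma M_w^T-\Sigma)Q^{-1/2}=\sum_i\tilde M_{w_{>i}}Z_{s_i}\tilde M_{w_{>i}}^T+\tilde M_wW\tilde M_w^T-W.$$

Replacing $\tilde M$ by $T$ on the right produces $\mathcal J_w(Z')$, where $Z'_s=Z_s+T_sWT_s^T-W$. By Step 2,

$$\|F_w-\mathcal J_w(Z')\|=O(\kappa n^2\mu)\qquad(|w|\le\ell).\tag{A3}$$

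**Step 4: closing the estimate.** For $u\in S_\ell$, the eigenvalues of $\Sigma^{-1/2}M_u\Sigma M_u^T\Sigma^{-1/2}$ are at most $e^{2\delta}$, and their product is at least $e^{-2\ell g}$. Since $\Sigma\preceq2Q$, it follows that $\|F_u\|=O(n\delta+\ell g)$.

Conversely, $Q\preceq\Sigma$ gives $2\sigma_\Sigma(M_w)\le\|F_w\|$ for every $w$. Combining these bounds with (A1) and (A3),

$$\mu\le\ell g+O(kn^3)\,(n\delta+\ell g+\kappa n^2\mu).$$

The last term is $O(c)\mu$, which is at most $\mu/2$ for small $c$. This proves (A2). ∎

## Appendix B: The maximum likelihood bound

We prove (7) by the standard bracketing argument [19]. By (1) and telescoping, two gate sets whose parameter vectors are within $\xi$ have probabilities within $(|w|+2)\sqrt d\,\xi$. Choose $\xi$ so that $2m(\Lambda+2)\sqrt d\,\xi=N^{-2}$.

The class lies in a ball of polynomial radius in $\mathbb R^{N_p}$. So it contains a $\xi$-net $\mathcal N$ with $\log|\mathcal N|=O(N_p\log(dkm\Lambda N))$. To each $\mathcal G'\in\mathcal N$, assign the function

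$$\bar p(y|w)=p_{\mathcal G'}(y|w)+(|w|+2)\sqrt d\,\xi.$$

Let $p$ be the true distribution and $(w_i,y_i)$ the data. By Markov's inequality and a union bound, with probability $1-\alpha$ every $\bar p$ satisfies

$$\prod_{i=1}^N\sqrt{\frac{\bar p(y_i|w_i)}{p(y_i|w_i)}}\le\frac{|\mathcal N|}\alpha\Big(\mathbb E_{w\sim\mathcal D}\sum_y\sqrt{\bar p\,p}\Big)^N.$$

Let $\hat p$ be the maximum likelihood distribution, and take $\bar p$ from a net point within $\xi$ of $\hat{\mathcal G}$. Then $\bar p\ge\hat p$, so the left side is at least 1. Also $\mathbb E\sum_y(\bar p-\hat p)\le N^{-2}$.

Put $H^2=1-\mathbb E\sum_y\sqrt{\hat p\,p}$. By Cauchy–Schwarz, $\mathbb E\sum_y\sqrt{\bar p\,p}\le1-H^2+1/N$. Hence

$$NH^2\le1+\log(|\mathcal N|/\alpha).$$

Finally, $\mathbb E\,\mathrm{TV}^2\le2H^2$, which gives (7). ∎

## Appendix C: The ladder

**Proof of Lemma 3(a).** Put $z_j=e^{i\varphi_j}$, so that $U_j=(I-\Pi_j+z_j\Pi_j)R_j$. All amplitudes are polynomials in the $z_j$. Populations are nonnegative, so their average over $[0,\beta]^q$ is at most $(2\pi/\beta)^q$ times their average $\mathbb E$ over the full torus.

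Let $\psi_t^{(j)}$ be the state vector after $t$ gates, with $z_{j+1},\dots,z_q$ formally set to zero. It is supported on the levels $\le j$, and $\psi_t^{(q)}$ is the true state. Put $P_j(t)=\mathbb E|\langle j|\psi_t^{(j)}\rangle|^2$.

Fix $j\ge1$, and let $\chi_t=\psi_t^{(j)}-\psi_t^{(j-1)}$. As a polynomial in $z_j$, it has no constant term, and $\chi_0=0$. Every gate other than $U_j$ acts on both vectors by the same contraction, so it does not increase $\mathbb E|\chi_t|^2$. The gate $U_j$ gives

$$\chi_{t+1}=(I-\Pi_j+z_j\Pi_j)\Big(R_j\chi_t+\sin\theta\,\langle j-1|\psi_t^{(j-1)}\rangle\,|j\rangle\Big).$$

The first factor is unitary. The two terms in the second factor are orthogonal on averaging over $z_j$, because the latter does not depend on $z_j$. So $\mathbb E|\chi_t|^2$ grows by at most $\theta^2P_{j-1}(t)$. Therefore

$$P_j(t)\le\mathbb E|\chi_t|^2\le\theta^2\sum_{t'<t}P_{j-1}(t').$$

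Starting from $P_0\le1$, induction gives $P_j(t)\le\theta^{2j}\binom tj$. ∎

**Proof of Lemma 3(b).** Let $D(x)=\mathrm{diag}(1,e^{ix})$. On the plane of $|j-1\rangle$ and $|j\rangle$, we have $U_j=D(\varphi_j)R_j$ and $V=D(-\beta)$, up to global phases.

Apply $U_j$ a total of $h$ times, inserting $V$ whenever the accumulated phase reaches $\beta$. The accumulated phases $x_0=0,x_1,\dots,x_h$ then stay in $[0,\beta)$. The circuit equals

$$D(x_h)\prod_{i=0}^{h-1}D(-x_i)R_jD(x_i),$$

with later factors on the left. Each factor in the product differs from $R_j$ by $|\sin\theta|\,|e^{ix_i}-1|\le\theta\beta$. These errors add to at most $h\theta\beta$. ∎
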